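\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}[section]

\title{\large\bfseries Short proofs of bounds on the number of triangles in balanced tripartite graphs with large minimum degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider tripartite graphs with three parts of size $n$ and minimum degree at least $n+t$, and write $f(n,t)$ for the fewest triangles such a graph can have. Fang and Xu recently showed that $f(n,t)\ge\frac{12}{5}t^3$ whenever $t\ge2$ and $n\ge18t^6$. We give a short counting proof of the stronger statement that
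\[
f(n,t)\ge\frac83t^3\qquad\text{for all } t\ge1 \text{ and } n\ge4t.
\]
The proof sorts each part by the number of neighbors in the next part and counts the triangles through the first $2t$ and the last $2t$ vertices. We also give a compact verification of their upper bound $(1+\sqrt5)t^3+(1+1/\sqrt5)t^2$, which disproved a conjecture of Bollob\'as, Erd\H{o}s and Szemer\'edi.
\end{abstract}

\section{Introduction}

We write $\mathcal G_3(n)$ for the set of tripartite graphs whose three parts all have size $n$, and $\tau(G)$ for the number of triangles of a graph $G$. Triangles in a tripartite graph can be forced by conditions on the densities between its parts~\cite{BJT10,BSTT06} or by a condition on its minimum degree. This note concerns the second kind of condition, and specifically the function
\[
f(n,t)=\min\{\tau(G):G\in\mathcal G_3(n),\ \delta(G)\ge n+t\},\qquad 1\le t\le n.
\]

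Its study goes back to Bollob\'as, Erd\H{o}s and Szemer\'edi~\cite{BES75}. They showed that $f(n,t)\ge t^3$ always holds and that $f(n,t)\le4t^3$ when $n\ge5t$, and they expected the latter bound to be exact.

\begin{conjecture}[Bollob\'as, Erd\H{o}s and Szemer\'edi~\cite{BES75}]\label{conj:BES}
If $t\ge1$ and $n\ge5t$, then $f(n,t)\ge4t^3$.
\end{conjecture}

Chen et al.~\cite{CHLLMZ} obtained the bound $f(n,t)\ge n^2(3t-n)/2$, which is positive for $n<3t$. Fang and Xu~\cite{FX26} then improved both of the original bounds for large $n$. The first of their two theorems refutes Conjecture~\ref{conj:BES} for each $t\ge2$.

\begin{theorem}[\cite{FX26}]\label{thm:upper}
Put $\varphi=(1+\sqrt5)/2$. If $t\ge1$ and $n\ge3t+2\lceil\varphi t\rceil$ are integers, then
\begin{align*}
f(n,t)&\le2\min_{p\in\{\lfloor\varphi t\rfloor,\lceil\varphi t\rceil\}}p\max\{t^2,(p+t)(2t-p)\}\\
&\le(1+\sqrt5)t^3+\left(1+\frac1{\sqrt5}\right)t^2.
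\end{align*}
\end{theorem}

\begin{theorem}[\cite{FX26}]\label{thm:FX}
If $t\ge2$ and $n\ge18t^6$ are integers, then $f(n,t)\ge\frac{12}{5}t^3$.
\end{theorem}

Most of~\cite{FX26} is devoted to Theorem~\ref{thm:FX}. The graph is first split in two through an analysis of the strong components of an orientation. Each piece is then shown to contain $6t^3/5$ triangles by an induction on $t$, in which a volume estimate selects the vertices to be deleted. We replace all of this by a direct count, which also gives a better constant and a linear threshold for $n$.

\begin{theorem}\label{thm:lower}
If $t\ge1$ and $n\ge4t$ are integers, then $f(n,t)\ge\frac83t^3$.
\end{theorem}

As $8/3>12/5$ and $4t\le18t^6$, Theorem~\ref{thm:lower} contains Theorem~\ref{thm:FX}. It also covers the whole range of Conjecture~\ref{conj:BES}.

Our starting point is the known argument for $f(n,t)\ge t^3$, in the form used by Chen et al.~\cite[Section~2]{CHLLMZ}, who build on~\cite{BES75}. The cyclic orientation, Inequality~\eqref{eq:edge} and Claim~\ref{clm:first} below come from that argument. The idea of gaining a factor of two from the two cyclic orientations is taken from~\cite{FX26}. We add two things. One is a count for a second group of $t$ vertices in each part (Claim~\ref{clm:second}). The other is a choice of weights that makes the two orientations use opposite ends of the same vertex lists, so that the graph need not be split. For Theorem~\ref{thm:upper} we use the construction of Fang and Xu, and only shorten its description and analysis.

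Section~\ref{sec:upper} proves Theorem~\ref{thm:upper} and is independent of the rest. Section~\ref{sec:lemma} contains the counting lemma, from which Theorem~\ref{thm:lower} is deduced in Section~\ref{sec:lower}. None of the proofs relies on an outside result.

Our notation is as follows. The parts of a graph $G\in\mathcal G_3(n)$ are $V_0,V_1,V_2$, with subscripts in $\mathbb Z/3\mathbb Z$. Each edge between $V_i$ and $V_{i+1}$ is oriented towards $V_{i+1}$, so the triangles of $G$ are directed cycles. The out-degree and in-degree of a vertex $v$ are $d^+(v)$ and $d^-(v)$. The numbers of triangles through a vertex $v$ and through an edge $uv$ are $\tau(v)$ and $\tau(uv)$.

\section{Proof of Theorem~\ref{thm:upper}}\label{sec:upper}

Fix $p\in\{\lfloor\varphi t\rfloor,\lceil\varphi t\rceil\}$, so that $t\le p\le2t$ and $n\ge2p+3t$. Put $m=\max\{t^2,(p+t)(2t-p)\}$.

Since $t^2\le m\le t(p+t)$, we can cut $\{1,\dots,m\}$ into $t$ intervals, each with at least $t$ and at most $p+t$ elements. Let $Y$ be the set of these intervals and $X$ the set of residue classes modulo $p+t$. For each $j\in\{1,\dots,m\}$, join the class of $j$ to the interval containing $j$. No interval repeats a residue, so the resulting bipartite graph $H$ has $m$ distinct edges. Its degrees are at least $t$ on $Y$ and at least $\lfloor m/(p+t)\rfloor\ge2t-p$ on $X$.

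The graph $G\in\mathcal G_3(n)$ consists of five layers $L_1,\dots,L_5$, which meet the parts in the following numbers of vertices.
\[
\begin{array}{c|ccccc}
 &L_1&L_2&L_3&L_4&L_5\\ \hline
V_0&p&0&n-2p&0&p\\
V_1&p+t&0&0&n-p-2t&t\\
V_2&t&n-p-2t&0&0&p+t
\end{array}
\]
Inside each of $L_1$ and $L_5$, put a copy of $H$ on the sets of sizes $p+t$ and $t$, and join all its vertices to the remaining $p$ vertices of the layer. In addition, for each $i$, join $u\in V_i$ to $v\in V_{i+1}$ whenever $u$ lies in an earlier layer than $v$.

No arc leads to an earlier layer, so each triangle stays within one layer. Hence $\tau(G)=2pm$. The description of $G$ is unchanged if we reverse the layers and exchange $V_1$ with $V_2$, so it is enough to check the degrees in $L_1,L_2,L_3$. The next table gives lower bounds on the numbers of neighbors.
\[
\begin{array}{c|ccc}
\text{vertex in}&\text{earlier layers}&\text{own layer}&\text{later layers}\\ \hline
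L_1\cap V_0&0&p+2t&n-p-t\\
L_1\cap V_1&0&p+(2t-p)&n-t\\
L_1\cap V_2&0&p+t&n-p\\
L_2&p+t&0&n-p\\
L_3&n-p-t&0&n-p-t
\end{array}
\]
The first four rows sum to $n+t$, and the last sums to at least $n+t$ because $n\ge2p+3t$. Thus $f(n,t)\le2pm$ for both values of $p$, which is the first inequality.

For the second, let $c=\varphi^2/(1+\varphi^2)=(1+1/\sqrt5)/2$. One of the two values of $p$ satisfies $c-1\le p-\varphi t\le c$, and for this value $pt^2\le\varphi t^3+ct^2$. The function $g(x)=x(x+t)(2t-x)$ is concave on $[t,2t]$, with $g(\varphi t)=\varphi t^3$ and $g'(\varphi t)=-\varphi^2t^2$. Therefore also
\[
g(p)\le\varphi t^3+\varphi^2(1-c)t^2=\varphi t^3+ct^2.
\]
It follows that $2pm=2\max\{pt^2,g(p)\}\le2\varphi t^3+2ct^2$, as required.\qed

\section{A counting lemma for the proof of Theorem~\ref{thm:lower}}\label{sec:lemma}

We state the lemma in terms of vertex weights, because it will be applied with two different weightings.

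\begin{lemma}\label{lem:count}
Let $t\ge1$ and $n\ge2t$ be integers, and let $G\in\mathcal G_3(n)$. Suppose that each vertex $v$ has a nonnegative integer weight $w(v)$ such that
\begin{equation}\label{eq:weights}
d^-(v)\ge t+w(v)\qquad\text{and}\qquad d^+(v)\ge n-w(v).
\end{equation}
List each part in any order of nondecreasing weight, and let $U$ consist of the first $2t$ vertices of each list. Then $\sum_{v\in U}\tau(v)\ge4t^3$.
\end{lemma}

\begin{proof}
A triangle through $v$ contains exactly one in-neighbor of $v$, so $\tau(v)$ is the sum of $\tau(uv)$ over the in-neighbors $u$ of $v$. For any such $u$, the in-neighbors of $u$ and the out-neighbors of $v$ all lie in the third part, whence
\begin{equation}\label{eq:edge}
\tau(uv)\ge d^-(u)+d^+(v)-n\ge t+w(u)-w(v).
\end{equation}
Let $S_i$ consist of the first $t$ vertices of $V_i$, and $R_i$ of the next $t$.

\begin{claim}\label{clm:first}
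$\sum_i\sum_{v\in S_i}\tau(v)\ge3t^3$.
\end{claim}

\begin{proof}
Let $s_i$ be the total weight of $S_i$. Given $v\in S_i$, choose $t$ of its in-neighbors, which is possible by~\eqref{eq:weights}. They lie in $V_{i-1}$, so their total weight is at least $s_{i-1}$, and~\eqref{eq:edge} gives $\tau(v)\ge t^2+s_{i-1}-tw(v)$. Thus $\sum_{v\in S_i}\tau(v)\ge t^3+t(s_{i-1}-s_i)$. Summing over $i$ proves the claim.
\end{proof}

\begin{claim}\label{clm:second}
$\sum_i\sum_{v\in R_i}\tau(v)\ge t^3$.
\end{claim}

\begin{proof}
For $v\in R_i$, let $k=k(v)\le t$ be the number of vertices $u\in R_{i-1}$ with $w(u)\ge w(v)$. We first show that
\begin{equation}\label{eq:vertex}
\tau(v)\ge t\,k(v).
\end{equation}
We may assume that $k\ge1$. Then no vertex after $R_{i-1}$ in the list of $V_{i-1}$ is lighter than $v$, so at most $2t-k$ vertices of $V_{i-1}$ are lighter than $v$. Put $b=\min\{w(v),t\}$ and, using~\eqref{eq:weights}, choose $t+b$ in-neighbors $u$ of $v$. By~\eqref{eq:edge}, those that are not lighter than $v$ have $\tau(uv)\ge t$, and the others still have $\tau(uv)\ge\max\{t-w(v),0\}=t-b$. Hence
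\[
\tau(v)\ge(t+b)t-(2t-k)b=tk+(t-b)(t-k)\ge tk,
\]
which is~\eqref{eq:vertex}.

Now consider the $t^3$ triples in $R_0\times R_1\times R_2$, and assign each triple to one of its vertices of least weight. If a triple is assigned to $v\in R_i$, there are at most $k(v)$ choices for its vertex in $R_{i-1}$ and at most $t$ for its vertex in $R_{i+1}$. By~\eqref{eq:vertex}, each $v$ therefore receives at most $\tau(v)$ triples, and the claim follows.
\end{proof}

Adding the two claims proves the lemma.
\end{proof}

\section{Proof of Theorem~\ref{thm:lower}}\label{sec:lower}

Let $n\ge4t$, and let $G\in\mathcal G_3(n)$ satisfy $\delta(G)\ge n+t$. Define
\[
w(v)=n-d^+(v)\qquad\text{and}\qquad w'(v)=d^+(v)-t.
\]
Both weights are nonnegative, since $d^+(v)$ and $d^-(v)$ are at most $n$ and have sum at least $n+t$. Moreover,
\[
d^+(v)=n-w(v)=t+w'(v)\qquad\text{and}\qquad d^-(v)\ge t+w(v)=n-w'(v).
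\]
So $w$ satisfies~\eqref{eq:weights}. If we exchange the names of $V_1$ and $V_2$, then every arc is reversed, $d^+$ and $d^-$ change places, and $w'$ satisfies~\eqref{eq:weights}.

List each part in order of nondecreasing $w$. Since $w+w'$ is constant, the same lists read backwards are in order of nondecreasing $w'$. Lemma~\ref{lem:count} thus applies both to the set $U$ of the first $2t$ vertices of each list and to the set $U'$ of the last $2t$ vertices of each list. These sets are disjoint because $n\ge4t$, and so
\[
3\tau(G)=\sum_{v\in V(G)}\tau(v)\ge\sum_{v\in U}\tau(v)+\sum_{v\in U'}\tau(v)\ge8t^3.
\]
This proves Theorem~\ref{thm:lower}, and with it Theorem~\ref{thm:FX}.\qed

\end{document}
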